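\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{bthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\EE{{\mathbb E}}
\def\B{\mathbf{B}}
\def\O{{\mathcal O}}
\def\Mg{\overline{M}_g}
\def\MMg{\overline{\mathcal M}_g}
\def\Sym{\operatorname{Sym}}
\def\rk{\operatorname{rk}}
\def\ev{\operatorname{ev}}
\def\Pic{\operatorname{Pic}}

\begin{document}

\title[Moriwaki divisors and base loci via a determinant]{Moriwaki divisors and base loci on the moduli \\ space of curves: a determinantal proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Moriwaki and of Cacciola, Lopez and Viviani describing the $\RR$-divisors on $\Mg$ whose restricted or augmented base locus lies in the boundary. In place of the relative Bogomolov inequality, the proof uses the maximal minors of an explicit map of tautological bundles.
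\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Fix $g\geq 3$ and denote by $\lambda,\delta_0,\ldots,\delta_{\lfloor g/2\rfloor}$ the Hodge class and the boundary classes on the moduli space $\Mg$ of stable curves. Following \cite{clv}, we call an $\RR$-divisor $D\sim a\lambda-\sum_i b_i\delta_i$ an {\bf M-divisor} if
\begin{equation}
\label{ineq}
a\geq 0,\qquad a\geq \frac{8g+4}{g}\,b_0,\qquad a\geq \frac{2g+1}{i(g-i)}\,b_i\quad (1\leq i\leq \lfloor g/2\rfloor),
\end{equation}
and a {\bf strict M-divisor} if all these inequalities are strict. The basic example of an M-divisor is the {\bf Moriwaki divisor}
\[ M=(8g+4)\lambda-g\delta_0-\sum_{i=1}^{\lfloor g/2\rfloor}4i(g-i)\delta_i. \]

Write $\B(D)$ for the set of points lying on every effective $\RR$-divisor $\RR$-linearly equivalent to $D$. The \emph{restricted} and \emph{augmented base loci} are
\[ \B_-(D)=\bigcup_A\B(D+A),\qquad \B_+(D)=\bigcap_A\B(D-A), \]
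with $A$ ranging over the ample $\RR$-divisors. The purpose of this note is to give a simpler proof of the following result \cite[Thm.~1]{clv}.

\begin{bthm}
\label{main}
For every $g\geq 3$ and every $\RR$-divisor $D$ on $\Mg$:
\begin{enumerate}[(i)]
\item $D$ is an M-divisor if and only if $\B_-(D)\subseteq\partial\Mg$;
\item $D$ is a strict M-divisor if and only if $\B_+(D)\subseteq\partial\Mg$.
\end{enumerate}
\end{bthm}

The difficulty lies in the next statement, which is equivalent to Moriwaki's theorem \cite[Thm.~B]{m1}. That theorem is quoted in \cite{clv}; here it will be proved.

\begin{bthm}
\label{limit}
For every point $[C]\in M_g$ there is a sequence of effective $\QQ$-divisors $D_k$ on $\Mg$, none of them containing $[C]$, whose classes converge to $M$.
\end{bthm}

Moriwaki gave two proofs, in \cite{m1} and \cite{m2}. Both rest on his relative Bogomolov inequality for a vector bundle on a family of curves. In \cite{m1} this inequality is obtained from Riemann--Roch for singular varieties, applied on the projectivized endomorphism bundle, and from a study of determinants of higher direct images. To use it, one extends the kernel of $H^0(\omega_C)\otimes\O_C\to\omega_C$ over singular curves, modifies it along the reducible fibres, and computes the Chern classes $c_1$ and $c_2$ of the result. There are other proofs that $M$ is nonnegative on curves meeting $M_g$ \cite{yam}, and on complete curves in the locus of compact type \cite[Thm.~14.1]{hai}, but such inequalities do not by themselves bound a base locus. On the transcendental side, Dong \cite{dong} recently proved a related nefness theorem for the adelic Gross--Schoen line bundle, using the semipositivity of its metric, multiplier ideals and Nadel vanishing.

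We work instead with one map of vector bundles on the moduli stack. Let $\EE$ be the Hodge bundle and $\EE_n$ the bundle of $n$-differentials. In a local frame $\eta_1,\ldots,\eta_g$ of $\EE$, the map is
\begin{equation}
\label{d}
d:\Sym^m\EE\otimes\EE_n\longrightarrow\Sym^{m-1}\EE\otimes\EE_{n+1},\qquad
P\otimes s\longmapsto\sum_{l=1}^g\frac{\partial P}{\partial\eta_l}\otimes\eta_l s ;
\end{equation}
it does not depend on the frame. For $m=(g-1)(n-2)$ and $n$ large, its matrix is nearly square and has maximal rank at every smooth curve, hyperelliptic or not. We complete it to a square matrix and take the determinant. By Mumford's formula, the class of the determinant is asymptotically proportional to $(8g+4)\lambda-g\sum_i\delta_i$. A count of lengths in a one-parameter family shows that it vanishes along the divisors of reducible curves, and removing this vanishing leaves $M$ in the limit.

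Thus no form of Bogomolov's inequality is needed, no second Chern class is computed, and the kernel bundle appears only on a single smooth curve. Besides standard facts on curves and their moduli, we quote only the three classical results (a)--(c) of \S\ref{general}.

The argument owes its underlying ideas to Moriwaki \cite{m0,m1}. He exploited the semistability of the kernel bundle through symmetric powers, following Bogomolov, and controlled the error by restricting to a multisection. The divisors $Z_u$ in Lemma \ref{boundary} are modelled on his elementary transformations. Producing divisors from maps of tautological bundles is also a familiar method \cite{ch,far}. What we add is the use of the minors of \eqref{d} and the direct estimate of their vanishing.

The ground field $\Bbbk$ is algebraically closed of characteristic $0$.

\section{Generalities on kernel bundles and test curves}
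\label{general}

We first fix notation and recall some background, for which we refer to \cite{acg,hm}. Let $\MMg$ be the smooth stack of stable curves, $f$ its universal curve and $\omega$ the relative dualizing sheaf. Put $\EE=f_*\omega$ and $\EE_n=f_*\omega^n$. These are vector bundles whose formation commutes with base change. The class $\delta_i$ is that of the reduced boundary divisor $\Delta_i$ of the stack, and we set $\kappa=12\lambda-\sum_i\delta_i$.

The coarse space $\Mg$ is projective and $\QQ$-factorial, and $\lambda$ and the $\delta_i$ form a basis of $\Pic(\Mg)_\QQ$. Some projective variety, finite and surjective over $\Mg$, carries a family of stable curves inducing that map. Finally, as $g\geq3$, general hyperplane sections of the Satake compactification cut out a complete irreducible curve $\Gamma\subset M_g$ with $\lambda\cdot\Gamma>0$.

We will use the following three results.

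\begin{enumerate}[(a)]
\item (Mumford \cite[Thm.~5.10]{mum}.) For $n\geq2$ the bundle $\EE_n$, of rank $(2n-1)(g-1)$, has $c_1(\EE_n)=\lambda+\binom n2\kappa$.
\item (See \cite[Cor.~3.2.10]{hl}.) On a smooth projective curve in characteristic $0$, the symmetric powers of a semistable bundle are semistable.
\item (Cornalba--Harris \cite[Prop.~4.7]{ch}.) Consider a family of stable curves over a smooth projective curve. If the general fibre is smooth hyperelliptic and no fibre has more than one node, then $M$ has degree $0$ on the base.
\end{enumerate}

Statement (c) is the special case of the Cornalba--Harris identity in which the terms counting pairs of nodes are absent. It is not needed for Theorem \ref{limit}.

The two lemmas of this section are known, the first from \cite{pr} and the second from \cite[\S4]{m1}. We prove them to keep the note self-contained and claim no novelty for the arguments.

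\begin{lemma}
\label{kernel}
Let $C$ be a smooth curve of genus $g$. Then the bundle $F=\ker(H^0(\omega_C)\otimes\O_C\to\omega_C)$ is semistable of slope $-2$.
\end{lemma}
\begin{proof}
The bundle $F$ has rank $g-1$, degree $2-2g$ and no nonzero sections. Let $S\subseteq F$ be a subbundle of rank $s\geq1$. Then $S^\vee$ is globally generated, hence generated by $s+1$ general sections, because $C$ is a curve. This gives an exact sequence
\[ 0\to S\to\O_C^{\oplus(s+1)}\to L\to0 \]
with $L$ a line bundle, and $h^0(L)\geq s+1$ since $H^0(S)=0$. If $L$ is special, then $\deg L\geq2s$ by Clifford's theorem. Otherwise $\deg L\geq s+g>2s$ by Riemann--Roch. In both cases $\deg S\leq-2s$.
\end{proof}

\begin{lemma}
\label{curves}
For $0\leq i\leq\lfloor g/2\rfloor$ there is a complete irreducible curve $\Gamma_i\subset\Mg$ meeting $M_g$ such that $M\cdot\Gamma_i=0$, $\delta_i\cdot\Gamma_i>0$ and $\delta_l\cdot\Gamma_i=0$ for $l\neq i$.
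\end{lemma}
\begin{proof}
Put $j=g-i$. Let $\Gamma_i$ be the closure in $\Mg$ of the family of hyperelliptic curves $y^2=\theta(x)-t$, with parameter $t$, where
\[ \theta(x)=\begin{cases} x^{2g+1}-(2g+1)x & \text{if } i=0,\\ (2g+1)\int_0^x z^{2i}(z-1)^{2j}\,dz & \text{if } i\geq1.\end{cases} \]
Rescaling $x$ by $t^{1/(2g+1)}$ and $y$ by $t^{1/2}$ shows that the limit for $t\to\infty$ is the smooth curve $y^2=x^{2g+1}-1$. So singular limits occur only at the critical values of $\theta$.

If $i=0$, the critical points are simple and have distinct values, so each singular limit is irreducible with one node.

If $i\geq1$, the critical values are $\theta(0)=0$ and the positive rational number $\theta(1)$. As $t\to0$, exactly $2i+1$ branch points tend to $0$, and they have distinct limits once $x$ is rescaled by $t^{1/(2i+1)}$. The other $2j+1$ branch points, $\infty$ included, remain distinct. The stable limit is therefore a double cover of two incident lines, consisting of smooth curves of genera $i$ and $j$ joined at one node. The same holds at $\theta(1)$, with $i$ and $j$ exchanged.

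Hence $\Gamma_i$ meets $\Delta_i$ and no other boundary divisor. Applying (c) to a stable family over a finite cover of $\Gamma_i$ gives $M\cdot\Gamma_i=0$.
\end{proof}

\section{Proofs of the main results}
\label{proofs}

Let $k$ be a positive integer, which will tend to infinity, and set
\[ r=g-1,\qquad m=rk,\qquad n=k+2,\qquad \rho=\binom{m+g-2}{g-2}. \]
In $g$ variables there are $(k+1)\rho$ monomials of degree $m$ and $k\rho$ of degree $m-1$. Writing \eqref{d} as $d:U\to V$, we therefore have
\begin{equation}
\label{ranks}
\rk U=(k+1)(2k+3)r\rho,\qquad \rk V=k(2k+5)r\rho,\qquad \rk U-\rk V=3r\rho.
\end{equation}
Since $c_1(\Sym^s\EE)=\frac sg\rk(\Sym^s\EE)\lambda$, formula (a) gives
\begin{align*}
c_1(U)&=(k+1)\rho\left[\tfrac mg(2k+3)r\lambda+\lambda+\tbinom{k+2}2\kappa\right],\\
c_1(V)&=k\rho\left[\tfrac{m-1}g(2k+5)r\lambda+\lambda+\tbinom{k+3}2\kappa\right],
\end{align*}
so that
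\begin{equation}
\label{class}
c_1(V)-c_1(U)=\rho\left[\frac{(k+2)(k-1)}2\,\kappa-\frac{rk(2k+3g+2)}g\,\lambda-\lambda\right].
\end{equation}

We study $d$ first at smooth curves and then along the boundary.

\begin{lemma}
\label{smooth}
At a smooth curve $C$ the map $d$ is surjective. Moreover, an element of its kernel, viewed as a section of $\Sym^mH^0(\omega_C)\otimes\omega_C^n$, is zero as soon as it vanishes at $4r+1$ distinct points of $C$.
\end{lemma}
\begin{proof}
The fibre of $d$ at $C$ is induced on global sections by the surjection in
\[ 0\to\Sym^mF\otimes\omega_C^n\to\Sym^mH^0(\omega_C)\otimes\omega_C^n\to\Sym^{m-1}H^0(\omega_C)\otimes\omega_C^{n+1}\to0. \]
To see that this sequence is exact, take a local frame $e_1,\ldots,e_g$ of $H^0(\omega_C)\otimes\O_C$ in which $e_2,\ldots,e_g$ span $F$: the map becomes $\partial/\partial e_1$.

By Lemma \ref{kernel} and (b), the bundle $W=\Sym^mF\otimes\omega_C^n$ is semistable of slope $-2m+2rn=4r$. As $\deg\omega_C=2r<4r$, we get $H^1(W)=\operatorname{Hom}(W,\omega_C)^\vee=0$, so $d$ is surjective. Its kernel is $H^0(W)$, and $W$ has no line subbundle of degree greater than $4r$.
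\end{proof}

\begin{lemma}
\label{boundary}
For $1\leq i\leq\lfloor g/2\rfloor$, the maximal minors of $d$ vanish along $\Delta_i\subset\MMg$ to order at least the integer
\[ \nu_i=\frac{k(k+1)\rho}{2g}\bigl(4i(g-i)-g\bigr)-3r^2k\rho. \]
\end{lemma}
\begin{proof}
Since the stack is smooth, it suffices to restrict to formal arcs transverse to $\Delta_i$ at general points. Such an arc is a regular surface $X$ over $R=\Bbbk[[\tau]]$ with smooth generic fibre. Its special fibre consists of smooth curves $C_1,C_2$ of genera $i$ and $j=g-i$, and
\[ C_1\cdot C_2=1,\qquad C_1^2=C_2^2=-1,\qquad \omega\cdot C_1=2i-1,\qquad \omega\cdot C_2=2j-1. \]
Now $U$ and $V$ are free $R$-modules. By the theory of elementary divisors, the least order of a maximal minor of $d$ is the length $\ell(V/dU)$. If $U'\subseteq U$ and $V'\subseteq V$ have finite colength and $dU'\subseteq V'$, then $V/dU$ surjects onto the cokernel of $U/U'\to V/V'$. Hence
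\begin{equation}
\label{lengths}
\ell(V/dU)\geq\ell(V/V')-\ell(U/U').
\end{equation}

We now choose $U'$ and $V'$. On the special fibre, the sections of $\omega$ form the space $H^0(\omega_{C_1})\oplus H^0(\omega_{C_2})$. So $H^0(X,\omega)$ has a basis $\eta_1,\ldots,\eta_g$ whose first $i$ members vanish along $C_2$ and whose last $j$ members vanish along $C_1$. Let $u$ be a monomial in the $\eta_l$ of degree $m$ or $m-1$, having degree $p$ in the first $i$ variables and $q$ in the others. Define the effective divisor
\[ Z_u=(m-q+kj)C_1+(m-p+ki)C_2, \]
and put
\[ U'=\bigoplus_{\deg u=m}u\otimes H^0(X,\omega^n(-Z_u)),\qquad V'=\bigoplus_{\deg u=m-1}u\otimes H^0(X,\omega^{n+1}(-Z_u)). \]
If $\deg u=m$ and $\eta_l$ divides $u$, then $Z_{u/\eta_l}-Z_u$ is $C_2$ for $l\leq i$ and $C_1$ for $l>i$. This is the component along which $\eta_l$ vanishes, so $dU'\subseteq V'$.

For $s\geq2$ we have $H^1(X,\omega^s)=0$. The restriction sequence of $Z_u$ then gives
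\begin{equation}
\label{colength}
\ell\bigl(H^0(\omega^s)/H^0(\omega^s(-Z_u))\bigr)=\chi(\omega^s|_{Z_u})-\ell\bigl(H^1(\omega^s(-Z_u))\bigr).
\end{equation}
The last term vanishes for $s=n+1$. Indeed
\[ Z_u\cdot C_1=q-p+k(i-j)\leq m+k(i-j)=k\,\omega\cdot C_1, \]
and likewise $Z_u\cdot C_2\leq k\,\omega\cdot C_2$. As $n+1=k+3$, the bundle $\omega^{n+1}(-Z_u)$ has larger degree than $\omega$ on both components. Its $H^1$ thus vanishes on the special fibre by duality, and on $X$ by Nakayama's lemma. From \eqref{lengths} and \eqref{colength} we conclude that
\begin{equation}
\label{sum}
\ell(V/dU)\geq\sum_{\deg u=m-1}\chi(\omega^{n+1}|_{Z_u})-\sum_{\deg u=m}\chi(\omega^n|_{Z_u}).
\end{equation}
By Riemann--Roch each summand is a quadratic polynomial in $p$ and $q$. The summation is carried out in \S\ref{app}, and the result is $\nu_i$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{limit}}]
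We first pass to a cover on which the curves have $4r+1$ marked points. Take a family of stable curves $X_0\to Y_0$ with $Y_0$ finite and surjective over $\Mg$. Choose $4r+1$ hyperplane sections of $X_0$ which cut the finitely many fibres lying over $[C]$ in finite, pairwise disjoint sets. Each of them meets every fibre, so their fibre product over $Y_0$ has a reduced irreducible component $Y$ for which $\pi:Y\to\Mg$ is surjective.

The set $\pi^{-1}([C])$ is finite, and so $\pi$ is generically finite. The induced family over $Y$ has sections $\sigma_1,\ldots,\sigma_{4r+1}$, taking distinct values at each point of $\pi^{-1}([C])$. We keep the same names for bundles and divisors pulled back from the stack to $Y$. Fix a Cartier divisor $H$ on $Y$ such that $\EE^\vee(H)$ and all the $(\sigma_l^*\omega)^\vee(H)$ are globally generated. Neither $Y$ nor $H$ depends on $k$.

Next we complete $d$ to a square matrix. Put $e=3r\rho$ and $L=\O_Y((m+n)H)$, and consider the evaluation map
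\[ \ev:U\longrightarrow T:=\bigoplus_{l=1}^{4r+1}\Sym^m\EE\otimes\sigma_l^*\omega^n. \]
At each $y\in\pi^{-1}([C])$, Lemma \ref{smooth} and \eqref{ranks} show that $d$ is surjective, that its kernel has dimension $e$, and that $\ev$ is injective on this kernel. By the choice of $H$, the bundle $T^\vee\otimes L$ is globally generated. Hence, for a general homomorphism $\phi:T\to L^{\oplus e}$, the map
\[ (d,\phi\circ\ev):U\longrightarrow V\oplus L^{\oplus e} \]
is an isomorphism at these finitely many points.

By Laplace expansion, its determinant lies in the ideal of maximal minors of $d$. Take $k$ so large that all the $\nu_i$ are positive. By Lemma \ref{boundary}, we can subtract $\sum_{i\geq1}\nu_i\Delta_i$ from the divisor of the determinant and obtain an effective Cartier divisor $G_k$ on $Y$, disjoint from $\pi^{-1}([C])$. Then
\[ D_k=\frac{2g}{k^2\rho\deg\pi}\,\pi_*G_k \]
is effective, does not contain $[C]$, and has class
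\[ \frac{2g}{k^2\rho}\Bigl(c_1(V)-c_1(U)-\sum_{i\geq1}\nu_i\delta_i\Bigr)+\frac{6gr(gk+2)}{k^2\deg\pi}\,\pi_*H. \]
The last term tends to $0$ as $k\to\infty$. By \eqref{class} and the formula for $\nu_i$, the first tends to
\[ g\kappa-4(g-1)\lambda-\sum_{i\geq1}\bigl(4i(g-i)-g\bigr)\delta_i=M. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
This last step is formal and follows \cite{m1,clv}. Write $D\sim cM+\sum_{i\geq0}c_i\delta_i$, where
\[ c=\frac a{8g+4},\qquad c_0=gc-b_0,\qquad c_i=4i(g-i)c-b_i\quad(i\geq1). \]
By \eqref{ineq}, $D$ is an M-divisor exactly when $c$ and all the $c_i$ are nonnegative, and a strict one exactly when they are positive.

Let $D$ be an M-divisor, let $A$ be ample and let $[C]\in M_g$. With $D_k$ as in Theorem \ref{limit},
\[ D+A\sim_\RR cD_k+\sum_ic_i\delta_i+\bigl(A+c(M-D_k)\bigr). \]
For large $k$ the last summand is ample, so it has an effective representative avoiding $[C]$. Thus $[C]\notin\B(D+A)$, which proves $\B_-(D)\subseteq\partial\Mg$. If $D$ is strict, then $D-2A$ is an M-divisor for a small ample $A$, and therefore
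\[ \B_+(D)\subseteq\B(D-A)\subseteq\B_-(D-2A)\subseteq\partial\Mg. \]

For the converses, note that $D\cdot\Gamma$ is a positive multiple of $c$, and that $D\cdot\Gamma_i$ is a positive multiple of $c_i$ by Lemma \ref{curves}. Let $\gamma$ be any of these curves, and pick $x\in\gamma\cap M_g$. If $x\notin\B_-(D)$, then $(D+A)\cdot\gamma\geq0$ for every ample $A$, so $D\cdot\gamma\geq0$. If $x\notin\B_+(D)$, then $(D-A)\cdot\gamma\geq0$ for some ample $A$, so $D\cdot\gamma>0$. This completes the proof of (i) and (ii).
\end{proof}

\subsection{The role of the characteristic}

Characteristic $0$ is used in handling symmetric powers and in the construction of the curves $\Gamma_i$. The serious point is (b), on which Lemma \ref{smooth} depends. This is the same obstacle as in \cite[\S3.1]{clv}, and we make no claim in positive characteristic.

\section{Appendix: a sum over monomials}
\label{app}

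We evaluate the right-hand side of \eqref{sum}, keeping the notation of Lemma \ref{boundary}. Put
\[ h=i-j,\qquad N=k(k+1)\rho,\qquad w=p-q,\qquad t=w-kh, \]
and let $\sum_m$ and $\sum_{m-1}$ denote summation over the monomials of degree $m$ and $m-1$. The two coefficients of $Z_u$ have difference $t$. Their sum $v$ equals $k(2g-1)$ in degree $m$, and $k(2g-1)+1$ in degree $m-1$. Since $2i-1=r+h$ and $2j-1=r-h$, Riemann--Roch and adjunction give
\begin{equation}
\label{rr}
2\chi(\omega^s|_{Z_u})=(2s-1)\,\omega\cdot Z_u-Z_u^2=(2s-1)rv+(2s-1)ht+t^2.
\end{equation}
We compute what each of the three terms contributes to twice the right-hand side of \eqref{sum}.

\emph{First term.} By \eqref{ranks} it contributes
\[ \bigl(k(2g-1)+1\bigr)\rk V-k(2g-1)\rk U=2rN-6r^2k\rho. \]

\emph{Second term.} By symmetry among the variables, the mean of $w$ is $hm/g$ in degree $m$ and $h(m-1)/g$ in degree $m-1$. As $m=(g-1)k$, it follows that
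\begin{equation}
\label{mean}
\textstyle\sum_m t=\sum_{m-1}t=-hN/g.
\end{equation}
The contribution is thus $\bigl((2n+1)-(2n-1)\bigr)h\cdot(-hN/g)=-2h^2N/g$.

\emph{Third term.} Summing over the monomials of all degrees, we have
\[ \sum_u\exp(\epsilon w)\,z^{\deg u}=\bigl(1-z\exp(\epsilon)\bigr)^{-i}\bigl(1-z\exp(-\epsilon)\bigr)^{-j}. \]
Differentiating twice at $\epsilon=0$ gives $\sum_uw^2z^{\deg u}=(gz+h^2z^2)(1-z)^{-g-2}$. Multiplying by $1-z$ and taking the coefficient of $z^m$, we find
\[ {\textstyle\sum_mw^2-\sum_{m-1}w^2}=g\binom{m+g-1}g+h^2\binom{m+g-2}g=rN+h^2k\rho\,\frac{m-1}g. \]
Now $t^2=w^2-2kht-k^2h^2$, so by \eqref{mean} the contribution is
\[ {\textstyle\sum_{m-1}t^2-\sum_mt^2}=k^2h^2\rho-rN-h^2k\rho\,\frac{m-1}g=-rN+\frac{h^2N}g. \]

The three contributions add up to $N(gr-h^2)/g-6r^2k\rho$. Since $gr-h^2=4ij-g$, this equals $2\nu_i$, as claimed.

\begin{thebibliography}{ACG}

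\bibitem[ACG]{acg} E. Arbarello, M. Cornalba, P. A. Griffiths. \emph{Geometry of algebraic curves, Volume II}. Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem[CLV]{clv} S. Cacciola, A. F. Lopez, F. Viviani. \emph{Moriwaki divisors and the augmented base loci of divisors on the moduli space of curves}. arXiv:1305.1265.

\bibitem[CH]{ch} M. Cornalba, J. Harris. \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}. Ann. Sci. \'Ecole Norm. Sup. (4) 21 (1988), 455--475.

\bibitem[D]{dong} K. Dong. \emph{One complex metric and geometric adelic nefness}. arXiv:2611.09319.

\bibitem[F]{far} G. Farkas. \emph{Koszul divisors on moduli spaces of curves}. Amer. J. Math. 131 (2009), 819--867.

\bibitem[H]{hai} R. Hain. \emph{Normal functions and the geometry of moduli spaces of curves}. arXiv:1102.4031.

\bibitem[HM]{hm} J. Harris, I. Morrison. \emph{Moduli of curves}. Grad. Texts in Math. 187, Springer, 1998.

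\bibitem[HL]{hl} D. Huybrechts, M. Lehn. \emph{The geometry of moduli spaces of sheaves}. Second edition, Cambridge University Press, 2010.

\bibitem[M1]{m0} A. Moriwaki. \emph{A sharp slope inequality for general stable fibrations of curves}. arXiv:alg-geom/9601003.

\bibitem[M2]{m1} A. Moriwaki. \emph{Relative Bogomolov's inequality and the cone of positive divisors on the moduli space of stable curves}. J. Amer. Math. Soc. 11 (1998), 569--600. arXiv:alg-geom/9612011.

\bibitem[M3]{m2} A. Moriwaki. \emph{Nef divisors in codimension one on the moduli space of stable curves}. Compositio Math. 132 (2002), 191--228. arXiv:math/0005012.

\bibitem[Mu]{mum} D. Mumford. \emph{Stability of projective varieties}. Enseign. Math. (2) 23 (1977), 39--110.

\bibitem[PR]{pr} K. Paranjape, S. Ramanan. \emph{On the canonical ring of a curve}. In: Algebraic geometry and commutative algebra, Vol. II, Kinokuniya, 1988, 503--516.

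\bibitem[Y]{yam} K. Yamaki. \emph{A direct proof of Moriwaki's inequality for semistably fibered surfaces and its generalization}. J. Math. Kyoto Univ. 42 (2002).

\end{thebibliography}

\end{document}
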